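\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\Lie}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\hXi}{\widehat{\Xi}}
\newcommand{\ve}{\vec{e}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A short proof of the theta function formula for the entanglement
entropy of finite range spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Its, Mezzadri and Mo expressed the limiting entanglement entropy of a block
of spins, in generalized XY chains of finite range, as an integral of theta
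functions of a hyperelliptic curve $\Lie$. We give a short proof of their
formula, and of the underlying asymptotics of a block-Toeplitz determinant
with its exponential error term. On $\Lie$ the $2\times2$ symbol becomes a
scalar with two constant values. The resolvent of the Toeplitz operator is
then described by one explicit scalar kernel, and the formula is read off
from the diagonal of that kernel. We need no matrix Wiener-Hopf
factorization, no form of Widom's theorem and no asymptotics of theta
functions. We also obtain the logarithmic divergence of the entropy near a
phase transition, by one argument for all cases and without modular
transformations.
\end{abstract}

\tableofcontents

\section{Introduction}

Spin chains that are equivalent to free fermions have been a testing ground
for the theory of quantum phase transitions since the work of Lieb, Schultz
and Mattis~\cite{LSM}. A basic question about their ground states is how
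strongly a block A of $L$ consecutive spins is entangled with the rest of the
chain. The usual measure is the von Neumann entropy
$-\tr\rho_{\mathrm A}\log\rho_{\mathrm A}$ of the reduced density matrix.

Vidal \textit{et al.}~\cite{V} found numerically that this entropy grows like
$\log L$ at a critical point and saturates away from it. Jin and
Korepin~\cite{JK} wrote it as a contour integral involving a Toeplitz
determinant and so derived the logarithmic law for the XX model. Keating and
Mezzadri~\cite{KM} extended that method to other symmetry classes. For the XY
model the determinant has a $2\times2$ symbol. Its, Jin and
Korepin~\cite{IJK1,IJK2} computed its limit in terms of Jacobi theta
functions, and Peschel~\cite{Pe} expressed the entropy through elliptic
integrals.

Interactions of any finite range were treated by Its, Mezzadri and
Mo~\cite{IMM}. They start from Widom's formula~\cite{W74} for the logarithmic
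derivative of the determinant, supplemented by a uniform error estimate. They
construct the Wiener-Hopf factors of the symbol from a matrix Riemann-Hilbert
problem, whose solvability is shown by a vanishing lemma. A theta function
identity then evaluates Widom's integral, and a growth estimate for theta
functions shows that the entropy integral converges. The critical behavior is
extracted by modular transformations, separately for each type of
degeneration. The later work of Ares \textit{et al.}~\cite{A1,A2} builds on
the same factorization.

In this paper we reach these results by a shorter route, which has two steps.
First, the normalized determinant converges to the Fredholm determinant of a
positive operator made of two Hankel matrices. This follows by inspecting
matrix entries, and positivity settles every question of convergence. Second,
the logarithmic derivative of the Fredholm determinant is a trace, which we
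compute from an explicit scalar kernel on the curve. From the theory of
Riemann surfaces we use only Abel's theorem and Riemann's theorem on the zeros
of the theta function. The main theorem is proved in
sections~\ref{s:ent}--\ref{s:final}. Section~\ref{s:crit} deduces the critical
behavior from the Hankel matrices alone.

The tools have earlier sources. The Hankel form of the limit of a
block-Toeplitz determinant is due to Widom~\cite{W76}, and the decoupling of
the two ends of the block is a familiar mechanism (see~\cite{KR} for a recent
account). Writing the logarithmic derivative as the trace of a smooth kernel
goes back to~\cite{W74}; see also~\cite[section~2.1]{CGL}. The passage from
vector functions to scalar functions on a covering curve, and the link between
Fredholm determinants and theta functions, belong to the theory of Segal and
Wilson~\cite{SW}, which Cafasso~\cite{Caf} related to block-Toeplitz
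determinants. Our kernel is, up to normalization, the Szeg\H{o} kernel of
Fay~\cite{Fay}, which Korotkin~\cite{Kor} used to solve Riemann-Hilbert
problems with quasi-permutation monodromy. Related resolvents have been used
for the entropy of a chiral fermion on a torus~\cite{FR,BGP}.
Section~\ref{s:crit} adapts two known ideas on Hankel operators: the reduction
to a convolution on a long interval~\cite{W66} and the separation of distinct
singularities~\cite{PY}. Our contribution is to combine these tools into a
direct proof. Everything we need about the kernel is verified below, and no
result of~\cite{IMM} is used.

\section{Statement of results}
\label{s:res}

After the Jordan-Wigner transformation, the chains of~\cite{IMM} have the
Hamiltonian
\begin{equation}\label{ham}
H_\alpha=\sum_{j,k\in\mathbb Z/M\mathbb Z}\Bigl[a(j-k)\,c_j^\dagger c_k
+\frac{\gamma}{2}\,b(j-k)\bigl(c_j^\dagger c_k^\dagger-c_jc_k\bigr)\Bigr].
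\end{equation}
Here the $c_j$ are Fermi operators, $\gamma$ is real, and the real functions
$a$ (even) and $b$ (odd) vanish for $|j|>n$. Put
\[
q(z)=\sum_{j=-n}^n\bigl(a(j)-\gamma b(j)\bigr)z^j,
\]
and let $z_1,\dots,z_{2n}$ be the roots of $p(z)=z^nq(z)$. As in~\cite{IMM},
the $4n$ numbers $z_j^{\pm1}$ are assumed to be finite, distinct and off the
unit circle $\Xi$. We call them the branch points. Exactly $2n$ of them,
denoted by $\lambda_1,\dots,\lambda_{2n}$, lie inside $\Xi$. The function
$g=q/|q|$ on $\Xi$ satisfies
\begin{equation}\label{g2}
g^2(z)=\prod_{j=1}^{2n}\frac{z-z_j}{1-z_jz},
\end{equation}
and it is analytic in the annulus $\rho_0^{-1}<|z|<\rho_0$, where
$\rho_0=\min_j|\lambda_j|^{-1}$.

Let $T_L[\varphi]=(\varphi_{j-k})_{0\le j,k<L}$ be the Toeplitz matrix with
symbol $\varphi=\sum\varphi_kz^k$, and set
\[
D_L(\lambda)=\det T_L[\Phi],\qquad
\Phi(z)=\begin{pmatrix}i\lambda&g(z)\\-g^{-1}(z)&i\lambda\end{pmatrix},
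\]
\[
e(x,\nu)=-\frac{x+\nu}{2}\log\frac{x+\nu}{2}
         -\frac{x-\nu}{2}\log\frac{x-\nu}{2}.
\]
In~\cite{IMM} the limiting entropy is defined as
\begin{equation}\label{double}
S(\rho_{\mathrm A})=\lim_{\epsilon\to0^+}\lim_{L\to\infty}
\frac{1}{4\pi i}\oint_{\Gamma(\epsilon)}e(1+\epsilon,\lambda)\,
\frac{\dd}{\dd\lambda}\log\frac{D_L(\lambda)}{(\lambda^2-1)^L}\,\dd\lambda .
\end{equation}
The contour $\Gamma(\epsilon)$ goes once counterclockwise around $[-1,1]$ and
avoids the real cuts $|\lambda|\ge1+\epsilon$. We write $S_L$ for the entropy
of the first $L$ spins in the ground state, after the limit $M\to\infty$.

The curve
\[
\Lie:\quad w^2=\prod_{j=1}^{2n}(z-z_j)(z-z_j^{-1})
\]
has genus $2n-1$. By~(\ref{g2}), a constant multiple $G$ of
$w/\prod_j(1-z_jz)$ satisfies $G^2=g^2$. The circle $\Xi$, oriented
counterclockwise, has two lifts to $\Lie$: the circle $\Xi_1$, on which $G=g$,
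and the circle $\Xi_2$, on which $G=-g$. Take any canonical basis of cycles
$\{a_k,b_k\}$ for which, in homology,
\begin{equation}\label{cycle}
\Xi_1=-\sum_{k=1}^{2n-1}e_ka_k,\qquad
\ve=(e_1,\dots,e_{2n-1})\in\mathbb Z^{2n-1}.
\end{equation}
The basis of~\cite{IMM} is of this kind. There the first $n$ branch cuts lie
inside $\Xi$, the last $n$ lie outside, and $a_k$ surrounds the $(k+1)$st cut.
Thus $\ve$ consists of $n-1$ zeros followed by $n$ ones. The overall sign of
$\ve$ does not affect the results.

Let $\dd\omega$ be the vector of holomorphic differentials normalized by
$\oint_{a_j}\dd\omega_k=\delta_{jk}$, and let $\Pi$ be its matrix of
$b$-periods. Denote by $\omega$ the Abel map based at the branch point
$z_1^{-1}$, and by $K$ the corresponding Riemann constant. Finally, put
\[
\theta(s)=\sum_{m\in\mathbb Z^{2n-1}}e^{i\pi m\cdot\Pi m+2\pi i\,m\cdot s},
\qquad
\frac{\tau}{2}=-\sum_{j=2}^{2n}\omega(z_j^{-1})-K,
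\qquad
\beta(\lambda)=\frac{1}{2\pi i}\log\frac{\lambda+1}{\lambda-1},
\]
with $\beta(\infty)=0$. We prove the following two theorems of~\cite{IMM}. The
assertion about $\lim S_L$ is a small addition.

\begin{theorem}\label{t:main}
The double limit~(\ref{double}) exists, coincides with
$\lim_{L\to\infty}S_L$, and is given by the convergent integral
\begin{equation}\label{main}
S(\rho_{\mathrm A})=\frac12\int_1^\infty\log
\frac{\theta\bigl(\beta(\lambda)\ve+\frac\tau2\bigr)\,
      \theta\bigl(\beta(\lambda)\ve-\frac\tau2\bigr)}
     {\theta^2\bigl(\frac\tau2\bigr)}\,\dd\lambda .
\end{equation}
The quotient under the logarithm is real and at least $1$.
\end{theorem}

\begin{theorem}\label{t:crit}
Suppose that $\lambda_1,\dots,\lambda_m$ tend to distinct points of $\Xi$,
while $\lambda_{m+1},\dots,\lambda_{2n}$ stay in a compact subset of the open
unit disc. Then
\[
S(\rho_{\mathrm A})=-\frac16\sum_{j=1}^m
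\log\bigl|\lambda_j-\overline{\lambda}_j^{\,-1}\bigr|+O(1).
\]
\end{theorem}

We also recover the asymptotics of the determinant.

\begin{proposition}\label{p:det}
Let $1<\rho<\rho_0$ and $\epsilon>0$. Uniformly for real $\lambda$ with
$|\lambda|\ge1+\epsilon$,
\[
D_L(\lambda)=(1-\lambda^2)^L\,
\frac{\theta\bigl(\beta(\lambda)\ve+\frac\tau2\bigr)\,
      \theta\bigl(\beta(\lambda)\ve-\frac\tau2\bigr)}
     {\theta^2\bigl(\frac\tau2\bigr)}\,
\bigl(1+O(\rho^{-L})\bigr),\qquad L\to\infty .
\]
\end{proposition}

\section{The von Neumann entropy and Hankel matrices}
\label{s:ent}

On $\Xi$ we have $g(1/z)=\overline{g(z)}=g^{-1}(z)$. Hence the Fourier
coefficients $g_k$ are real and $T_L[g^{-1}]=T_L[g]^*$. Let
$\nu_1,\dots,\nu_L\in[0,1]$ be the singular values of $T_L[g]$. It is
standard, and recalled in appendix~A, that $S_L=\sum_je(1,\nu_j)$. Grouping
the rows and columns of $T_L[\Phi]$ by component gives
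$D_L(\lambda)=\det(T_L[g]^*T_L[g]-\lambda^2)$, so that
\begin{equation}\label{EL}
E_L(\lambda):=\frac{D_L(\lambda)}{(1-\lambda^2)^L}
=\prod_{j=1}^L\Bigl(1+\frac{1-\nu_j^2}{\lambda^2-1}\Bigr).
\end{equation}
For $x\ge1$ and $0\le\nu\le1$,
\begin{equation}\label{eint}
e(x,\nu)-e(x,1)=\frac12\int_x^\infty
\log\Bigl(1+\frac{1-\nu^2}{\lambda^2-1}\Bigr)\dd\lambda ,
\end{equation}
since the two sides have the same derivative in $x$ and vanish at infinity. By
residues, the expression under the limits in~(\ref{double}) is
$\sum_j[e(1+\epsilon,\nu_j)-e(1+\epsilon,1)]$. As $e(1,1)=0$, we get the exact
formulae
\begin{equation}\label{exact}
S(\rho_{\mathrm A})=\lim_{\epsilon\to0^+}\lim_{L\to\infty}
\frac12\int_{1+\epsilon}^\infty\log E_L\,\dd\lambda,
\qquad
S_L=\frac12\int_1^\infty\log E_L\,\dd\lambda .
\end{equation}

Introduce the Hankel matrices $X_\pm=(g_{\pm(1+j+k)})_{j,k\ge0}$ and put
\begin{equation}\label{E}
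X=\begin{pmatrix}0&X_-\\X_+&0\end{pmatrix},\qquad
E(\lambda)=\det\Bigl(I+\frac{XX^*}{\lambda^2-1}\Bigr).
\end{equation}
The trace norm $\|\cdot\|_1$ of a matrix is at most the sum of the moduli of
its entries. The $g_k$ decay exponentially, so $X$ is trace class.

\begin{lemma}\label{l:lim}
Let $1<\rho<\rho_0$. There is a constant $C$ such that, for all $L$ and all
real $\lambda$ with $|\lambda|>1$,
\[
0\le\log E_L(\lambda)\le\frac{C}{(\lambda^2-1)^{2/3}},\qquad
\bigl|\log E_L(\lambda)-\log E(\lambda)\bigr|\le\frac{C\rho^{-L}}{\lambda^2-1}.
\]
\end{lemma}

\begin{proof}
Since $|g|=1$, the matrix $(g_{j-k})_{j,k\in\mathbb Z}$ is unitary. Its
columns $0\le k<L$ consist of $T_L[g]$ and of the remaining rows
\[
Y_L=\begin{pmatrix}(g_{-1-j-k})\\(g_{L+j-k})\end{pmatrix},
\qquad j\ge0,\quad0\le k<L .
\]
Thus $Y_L^*Y_L=I-T_L[g]^*T_L[g]$, and
$E_L=\det\bigl(I+Y_LY_L^*/(\lambda^2-1)\bigr)$. The singular values of $Y_L$
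are at most $1$, and their sum is at most $\sum_k|k||g_k|$. The first estimate
now follows from $\log(1+t)\le\frac32t^{2/3}$.

Choose $r\in(\rho,\rho_0)$, so that $g_k=O(r^{-|k|})$. In the two diagonal
blocks and in the off-diagonal blocks of $XX^*-Y_LY_L^*$ the entries are, up
to sign and transposition,
\[
\sum_{k\ge L}g_{\mp(1+i+k)}\,g_{\mp(1+j+k)}
\qquad\text{and}\qquad
\sum_{k=0}^{L-1}g_{-1-i-k}\,g_{L+j-k}.
\]
All of them are $O(Lr^{-L-i-j})$, whence
$\|XX^*-Y_LY_L^*\|_1=O(\rho^{-L})$. For trace class operators $B_0,B_1\ge0$,
differentiation along the segment joining them gives
\[
|\log\det(I+B_1)-\log\det(I+B_0)|\le\|B_1-B_0\|_1 .
\]
This proves the second estimate.
\end{proof}

The function $(\lambda^2-1)^{-2/3}$ is integrable on $(1,\infty)$. Dominated
convergence in~(\ref{exact}) therefore yields
\begin{equation}\label{SE}
S(\rho_{\mathrm A})=\lim_{L\to\infty}S_L
=\frac12\int_1^\infty\log E(\lambda)\,\dd\lambda<\infty .
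\end{equation}
It remains to compute $E$.

\section{The resolvent on the curve $\Lie$}
\label{s:ker}

Let $\cH=L^2(\Xi,\mathbb C^2)$. Write $P_+$ and $P_-$ for the projections onto
the subspaces $\cH_+$ and $\cH_-$ spanned by the non-negative and the negative
powers of $z$. Define
\[
J=\begin{pmatrix}0&g\\g^{-1}&0\end{pmatrix},\qquad
T=P_+JP_+\big|_{\cH_+},\qquad
N_\lambda=(\lambda+T)^{-1}P_+JP_- ,
\]
where $\lambda$ is real and $|\lambda|>1$. The operator $J$ is a self-adjoint
involution, and the matrix of $P_-JP_+$ in the Fourier basis is $X$. Hence
\begin{equation}\label{XT}
X^*X=P_+JP_-JP_+=I-T^2,\qquad
\tr(JN_\lambda)=\tr\bigl[(\lambda+T)^{-1}(I-T^2)\bigr].
\end{equation}
The aim of this section is to find the integral kernel of $N_\lambda$.

\subsection{The symbol as a scalar}

Let $\hXi=\Xi_1\cup\Xi_2$. We identify $(f_1,f_2)\in\cH$ with the scalar
function $f=f_1(z)+Gf_2(z)$ on $\hXi$. Up to a constant factor, this is a
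unitary map onto $L^2(\hXi)$. Under it,
\begin{equation}\label{J}
J\text{ is multiplication by $1$ on $\Xi_1$ and by $-1$ on $\Xi_2$.}
\end{equation}

Let $\Lie_+$ and $\Lie_-$ be the parts of $\Lie$ over $|z|<1$ and $|z|>1$.
Both are connected, because both contain branch points. Let $\iota$ be the
involution that exchanges the sheets, and let $\infty^\pm$ be the points over
$z=\infty$. The function $G$ is odd under $\iota$, has simple zeros at the
$z_j$, and has the pole divisor
\[
\cD=z_1^{-1}+\dots+z_{2n}^{-1}.
\]
Call a meromorphic function \emph{admissible} if its only poles are at most
simple ones at points of $\cD$. If $f$ is admissible, then
\[
f_1=\frac{f+f\circ\iota}{2},\qquad f_2=\frac{f-f\circ\iota}{2G}
\]
are holomorphic functions of $z$. Indeed, at a branch point the even part of
$f$ has no pole, and its odd part vanishes unless that point belongs to $\cD$.
We conclude that a function $f$ analytic near $\hXi$ satisfies:
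\begin{itemize}
\item[(a)] $f\in\cH_+$ if $f$ extends to an admissible function on $\Lie_+$;
\item[(b)] $f\in\cH_-$ if $f$ extends to an admissible function on $\Lie_-$
that vanishes at $\infty^\pm$.
\end{itemize}

In these terms the Cauchy kernel is
\[
\cC(x,y)=\frac{G(x)+G(y)}{2G(y)}\,\frac{\dd z(y)}{z(y)-z(x)},
\qquad x,y\in\Lie .
\]
Namely, summing $\frac{G(x)+G(y)}{2G(y)}f(y)$ over the two points $y$ above
$\zeta\in\Xi$ gives $f_1(\zeta)+G(x)f_2(\zeta)$. Cauchy's formula then shows
that
\begin{equation}\label{cauchy}
\frac{1}{2\pi i}\oint_{\hXi}\cC(x,y)f(y)=-(P_-f)(x),\qquad x\in\Lie_- .
\end{equation}

\subsection{The kernel of $N_\lambda$}

We use Riemann's theorem in the following form~\cite[section~VI.3]{FK}.
\emph{Let $Z$ be an effective divisor whose degree is the genus of $\Lie$. The
multivalued function $x\mapsto\theta(\omega(x)-\omega(Z)-K)$ vanishes
identically if and only if some non-zero holomorphic differential vanishes on
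$Z$. Otherwise its divisor of zeros is $Z$.}

Put $\Theta(s)=\theta(s+\frac\tau2)$.

\begin{lemma}\label{l:div}
We have $\Theta(0)\ne0$. Moreover, if $y$ lies on or near $\hXi$, then
\[
\frac{\cC(x,y)}{\Theta(\omega(x)-\omega(y))},
\]
as a multivalued function of $x$, has the divisor $\infty^++\infty^--y-\cD$.
\end{lemma}

\begin{proof}
A holomorphic differential is $\dd z/w$ times a polynomial in $z$ of degree at
most $2n-2$. Unless it is zero, it cannot vanish at the $2n-1$ branch points
$z_2^{-1},\dots,z_{2n}^{-1}$. By Riemann's theorem these points are the only
zeros of $\Theta(\omega(x))$. Taking $x=z_1^{-1}$ gives $\Theta(0)\ne0$.

The divisor of $x\mapsto G(x)+G(y)$ is $Z+\iota y-\cD$, with $Z$ effective of
degree $2n-1$. The base point is a branch point, so
$\omega(\iota y)=-\omega(y)$ modulo periods. Abel's theorem gives
$\omega(Z)=\omega(\cD)+\omega(y)$, and therefore, modulo periods,
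\[
\omega(x)-\omega(Z)-K=\omega(x)-\omega(y)+\tfrac\tau2 .
\]
The function $\Theta(\omega(x)-\omega(y))$ is non-zero at $x=y$. By Riemann's
theorem its divisor is $Z$. Finally, the divisor of $z(y)-z(x)$ is
$y+\iota y-\infty^+-\infty^-$.
\end{proof}

Write $\beta=\beta(\lambda)$ and take $|\lambda|$ so large that
$\Theta(\pm\beta\ve)\ne0$. Define
\begin{equation}\label{R}
R(x,y)=\frac{\Theta(\beta\ve+\omega(x)-\omega(y))}{\Theta(\beta\ve)}\cdot
\frac{\Theta(0)}{\Theta(\omega(x)-\omega(y))}.
\end{equation}
Let $x$ run around a loop homologous to $\sum_j(k_ja_j+m_jb_j)$. Since
\[
\theta(s+k+\Pi m)=e^{-i\pi m\cdot\Pi m-2\pi i\,m\cdot s}\,\theta(s),
\]
the function $R$ is multiplied by
\[
e^{-2\pi i\beta\,\ve\cdot m}
=\Bigl(\frac{\lambda-1}{\lambda+1}\Bigr)^{\ve\cdot m}.
\]
By~(\ref{cycle}), $\ve\cdot m$ is the number of times that the loop crosses
$\Xi_1$ outwards minus the number of times that it crosses $\Xi_1$ inwards.

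In particular, $R$ has no monodromy within $\Lie_+$ or within $\Lie_-$. We fix
it for $x,y$ in a thin neighbourhood of $\Lie_+\cup\hXi$ by requiring
$R(y,y)=1$. Continued in $x$ across $\Xi_1$ and through $\Lie_-$, it arrives
at $\Xi_2$ with the values $\frac{\lambda-1}{\lambda+1}R$. In view
of~(\ref{J}), this says that
\begin{equation}\label{cont}
(\lambda+J)R(\,\cdot\,,y)\ \text{ extends from $\hXi$ to a single-valued
function on $\Lie_-$.}
\end{equation}
The extension is $\lambda+1$ times a branch of~(\ref{R}).

\begin{proposition}\label{p:ker}
For large $|\lambda|$,
\begin{equation}\label{kernel}
(N_\lambda f)(x)=\frac{1}{2\pi i}\oint_{\hXi}
\bigl(R(x,y)-1\bigr)\,\cC(x,y)f(y),
\end{equation}
and the kernel is holomorphic near $\hXi\times\hXi$.
\end{proposition}

\begin{proof}
By lemma~\ref{l:div}, both $\cC$ and every branch of $R\,\cC$ are admissible
in $x$, apart from a simple pole at $x=y$, and vanish at $\infty^\pm$. In
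$(R-1)\,\cC$ the pole at $x=y$ cancels. Regularity in $x$ for each $y$ implies
joint regularity here, by Cauchy's formula in $x$ on small circles that avoid
the zeros of the denominators.

By density we may assume that $f_1$ and $f_2$ are Laurent polynomials. Let $h$
be the right-hand side of~(\ref{kernel}). It is analytic near $\hXi$ and
admissible on $\Lie_+$, so $h\in\cH_+$ by~(a). For $x\in\Lie_-$ close to
$\hXi$, formula~(\ref{cauchy}) gives
\[
h(x)-(P_-f)(x)=\frac{1}{2\pi i}\oint_{\hXi}R(x,y)\,\cC(x,y)f(y).
\]
By~(\ref{cont}), the function $(\lambda+J)(h-P_-f)$ thus extends to an
admissible function on $\Lie_-$ that vanishes at $\infty^\pm$. It lies in
$\cH_-$ by~(b). Applying $P_+$, we obtain $(\lambda+T)h=P_+JP_-f$, that is,
$h=N_\lambda f$.
\end{proof}

\section{The asymptotics of $D_L(\lambda)$ and the formula for the entropy}
\label{s:final}

The trace of an operator with a smooth kernel on a union of circles is the
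integral of the kernel over the diagonal. As $x\to y$,
\[
R(x,y)-1=v\cdot\bigl(\omega(x)-\omega(y)\bigr)+O\bigl((z(x)-z(y))^2\bigr),
\qquad
v=\nabla\log\Theta(\beta\ve)-\nabla\log\Theta(0).
\]
So the diagonal of $(R-1)\,\cC$ is the holomorphic differential
$-v\cdot\dd\omega$. By~(\ref{cycle}), and because $\Xi_1+\Xi_2$ bounds
$\Lie_+$, the integrals of $\dd\omega$ over $\Xi_1$ and $\Xi_2$ are $-\ve$ and
$\ve$. With $F(\beta)=\log\Theta(\beta\ve)$, proposition~\ref{p:ker}
and~(\ref{J}) give
\begin{equation}\label{trace}
\tr(JN_\lambda)
=-\frac{1}{2\pi i}\Bigl(\oint_{\Xi_1}-\oint_{\Xi_2}\Bigr)v\cdot\dd\omega
=\frac{v\cdot\ve}{\pi i}=\frac{F'(\beta)-F'(0)}{\pi i}.
\end{equation}

On the other hand, by~(\ref{E}) and~(\ref{XT}), $E$ is the product of the
factors $(\lambda^2-\nu^2)/(\lambda^2-1)$ over the eigenvalues $\nu$ of $T$.
Each factor has the logarithmic derivative
\[
\frac{1}{1-\lambda^2}
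\Bigl(\frac{1-\nu^2}{\lambda+\nu}-\frac{1-\nu^2}{-\lambda+\nu}\Bigr).
\]
We have $\dd\beta/\dd\lambda=1/(\pi i(1-\lambda^2))$ and
$\beta(-\lambda)=-\beta(\lambda)$. Summing over $\nu$ and using~(\ref{XT})
and~(\ref{trace}), we find
\[
\frac{\dd}{\dd\beta}\log E
=\pi i\bigl[\tr(JN_\lambda)-\tr(JN_{-\lambda})\bigr]
=F'(\beta)-F'(-\beta).
\]
Since $E=1$ at $\beta=0$ and $\theta$ is even, it follows that
\begin{equation}\label{Etheta}
E(\lambda)=\frac{\Theta(\beta\ve)\,\Theta(-\beta\ve)}{\Theta^2(0)}
=\frac{\theta\bigl(\beta(\lambda)\ve+\frac\tau2\bigr)\,
       \theta\bigl(\beta(\lambda)\ve-\frac\tau2\bigr)}
      {\theta^2\bigl(\frac\tau2\bigr)}
\end{equation}
for large $\lambda$. Both sides are holomorphic outside $[-1,1]$, so the
identity holds throughout that domain. For real $|\lambda|>1$ we have $E\ge1$
by~(\ref{E}). Theorem~\ref{t:main} now follows from~(\ref{SE}), and
proposition~\ref{p:det} from lemma~\ref{l:lim}. \qed

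\begin{remark}
Since $\ve$ is an integer vector, both sides of~(\ref{Etheta}) are in fact
holomorphic for all $\lambda\ne\pm1$. The zeros of the theta product are
therefore real. They are the points $\pm\mu_k$, where $\mu_k=\sqrt{1-s_k^2}$
and $s_k\in(0,1]$ runs over the non-zero singular values of $X$.
By~(\ref{eint}) and~(\ref{SE}),
\begin{equation}\label{series}
S(\rho_{\mathrm A})=\sum_ke(1,\mu_k).
\end{equation}
This is the analogue, in any genus, of the series for the XY model
in~\cite{IJK1,IJK2}, although it does not give the $\mu_k$ in closed form.
\end{remark}

\section{Critical behavior as branch points approach the unit circle}
\label{s:crit}

We now prove theorem~\ref{t:crit}. Put $\eta(s)=e(1,\sqrt{1-s^2})$ for
$0\le s\le1$ and $\eta(s)=\log2$ for $s>1$. For a trace class operator $B$
with singular values $s_1(B)\ge s_2(B)\ge\dots$, let
$\cS(B)=\sum_k\eta(s_k(B))$. Then~(\ref{series}) reads
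\[
S(\rho_{\mathrm A})=\cS(X_-)+\cS(X_+).
\]
At $s=\sech x$ we have $\eta=e(1,\tanh x)$ and $\eta'=x/\sinh x\in[0,1]$.
Mirsky's inequality $\sum_k|s_k(B)-s_k(B')|\le\|B-B'\|_1$ (see~\cite{Mi,Si})
therefore gives
\begin{equation}\label{lip}
|\cS(B)-\cS(B')|\le\|B-B'\|_1 .
\end{equation}
So we may discard any operator whose trace norm stays bounded. We denote such
operators by $O(1)$.

\begin{lemma}\label{l:model}
Let $W_\ell$ be the operator on $L^2(0,\ell)$ with kernel
$\frac1\pi\sech(t-t')$. Then $\cS(W_\ell)=\ell/6+O(1)$ as $\ell\to\infty$.
\end{lemma}

\begin{proof}
We compare $W_\ell$ with the operator whose kernel is
$\frac1\pi\sum_{k\in\mathbb Z}\sech(t-t'+k\ell)$. As $e^{x/2}\sech x$ is a
Schwartz function, $\sech x=\int\psi(\xi)e^{(i\xi-1/2)x}\dd\xi$ with
$\psi\in L^1(\mathbb R)$. For $k\ge1$ and $x=t+(\ell-t')+(k-1)\ell$, each of
these exponentials is a kernel of rank one and of norm at most
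$e^{-(k-1)\ell/2}$. The terms with $k\ge1$ thus add up to $O(1)$, and so do
their adjoints, the terms with $k\le-1$.

The periodic operator has the eigenfunctions $e^{2\pi ikt/\ell}$ and the
eigenvalues $\sech(\pi^2k/\ell)$, $k\in\mathbb Z$. The function $e(1,\tanh x)$
is even and decreases for $x>0$. Hence
\[
\cS(W_\ell)=\sum_{k\in\mathbb Z}e\Bigl(1,\tanh\frac{\pi^2k}{\ell}\Bigr)+O(1)
=\frac{\ell}{\pi^2}\int_{\mathbb R}e(1,\tanh x)\,\dd x+O(1).
\]
Integration by parts turns the last integral into
$\int_{\mathbb R}x^2\sech^2x\,\dd x=\pi^2/6$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{t:crit}]
The roots of $p$ are closed under conjugation. So~(\ref{g2}) shows that $g^2$
is a constant of modulus one times
\[
\prod_{j=1}^{2n}\phi_j^{\pm1},\qquad
\phi_j(z)=\frac{z-\lambda_j}{1-\overline\lambda_jz}.
\]
Replacing $g$ by $1/g$ preserves this form and exchanges $X_-$ and $X_+$. It
is therefore enough to treat $X_-$. For $j\le m$ write
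$\lambda_j=\zeta_j\tanh\ell_j$, with $|\zeta_j|=1$ and $\ell_j\to\infty$.

With the column vector $\mathbf v(z)=(1,z,z^2,\dots)^T$ we have, entry by
entry,
\[
X_-=\frac{1}{2\pi i}\oint_\Xi g(z)\,\mathbf v(z)\mathbf v(z)^T\dd z .
\]
Fix $r<1$ such that $\lambda_{m+1},\dots,\lambda_{2n}$ stay in a compact
subset of $|z|<r$. Deform $\Xi$ into the circle $|z|=r$ together with both
sides of the radial slits from $r\zeta_j$ to $\lambda_j$, $j\le m$. The circle
contributes $O(1)$, because $g$ and $\|\mathbf v\|$ are bounded there.

On the $j$th slit put $z=\zeta_j\tanh t$. Then
$u_j(t)=\mathbf v(z)\sech t$ is a unit vector, and
\[
\mathbf v\mathbf v^T\dd z=\zeta_j\,u_ju_j^T\,\dd t,\qquad
\phi_j(z)=-\zeta_j\tanh(\ell_j-t).
\]
The other factors $\phi_i$ have modulus one at $\zeta_j$, and their
logarithmic derivatives are bounded on the segment $[r\zeta_j,\zeta_j]$. So
$g$ takes opposite values on the two sides of the slit, each of them a
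constant of modulus one times
\[
\tanh^{\pm1/2}(\ell_j-t)\,\bigl(1+O(e^{-2t})\bigr).
\]
The difference between this function and $1$ has bounded norm in $L^1(\dd t)$.
Extending the integrals down to $t=0$ costs another $O(1)$, and we obtain
\begin{equation}\label{slits}
X_-=\sum_{j=1}^m\kappa_jB_j+O(1),\qquad
B_j=\frac1\pi\int_0^{\ell_j}u_j(t)u_j(t)^T\dd t,\qquad|\kappa_j|=1 .
\end{equation}

Next we separate the terms. Regard $u_j(t)$ as the element
$\sech t/(1-\zeta_jz\tanh t)$ of $L^2(\Xi)=\ell^2(\mathbb Z)$. Choose fixed
disjoint arcs centred at the limits of the $\overline\zeta_j$, and let
$\chi_j$ be multiplication by their indicator functions. Then
$\|u_j(t)-\chi_ju_j(t)\|=O(e^{-t})$, so that $B_j=\chi_jB_j\chi_j^T+O(1)$. The
$\chi_j$ are mutually orthogonal projections, and so are their transposes.
Hence $\sum_j\kappa_j\chi_jB_j\chi_j^T$ is a direct sum, and~(\ref{lip}) gives
\[
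\cS(X_-)=\sum_{j=1}^m\cS(B_j)+O(1).
\]

Multiplication on both sides by the unitary matrix $\diag(\zeta_j^{-k})$
reduces $B_j$ to the case $\zeta_j=1$. In that case $B_j=VV^*$, where
$Vf=\pi^{-1/2}\int_0^{\ell_j}f(t)u_j(t)\,\dd t$. Since
\[
u_j(t)^Tu_j(t')=\frac{\sech t\,\sech t'}{1-\tanh t\tanh t'}=\sech(t-t'),
\]
we have $V^*V=W_{\ell_j}$. By lemma~\ref{l:model},
$\cS(B_j)=\ell_j/6+O(1)$. Adding the contributions of $X_-$ and $X_+$ gives
\[
S(\rho_{\mathrm A})=\frac13\sum_{j=1}^m\ell_j+O(1).
\]
The theorem follows, because
$|\lambda_j-\overline\lambda_j^{\,-1}|=2/\sinh2\ell_j$.
\end{proof}

\appendix
\section*{Appendix A. The entropy of a finite block}
\addcontentsline{toc}{section}{Appendix A. The entropy of a finite block}

We recall the standard derivation~\cite{LSM,V,KM} of the formula
$S_L=\sum_je(1,\nu_j)$. It is needed only to identify~(\ref{double}) with the
limit of the entropies $S_L$.

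Put $x_j=c_j+c_j^\dagger$ and $y_j=i(c_j-c_j^\dagger)$, and let $q_j$ be the
coefficients of $q$. Up to a constant, (\ref{ham}) equals
$-\frac i2\sum_{j,k}q_{j-k}x_jy_k$. The real circulant matrix $(q_{j-k})$ is
invertible, since $q$ has no zeros on $\Xi$. Let $O_1\diag(\sigma_l)O_2^T$ be
its singular value decomposition. Rotating the $x_j$ by $O_1$ and the $y_j$ by
$O_2$ turns the Hamiltonian into the sum of the commuting terms
$-\frac i2\sigma_lx_l'y_l'$. The ground state is thus the Gaussian state with
\[
\langle x_jx_k\rangle=\langle y_jy_k\rangle=\delta_{jk},\qquad
\langle ix_jy_k\rangle=(O_1O_2^T)_{jk}.
\]
The polar factor $O_1O_2^T$ is the circulant matrix with symbol $q/|q|$, and
its entries tend to $g_{j-k}$ as $M\to\infty$.

The operators $x_j,y_j$ with $0\le j<L$ generate the algebra of the first $L$
spins. A singular value decomposition of $T_L[g]$ rotates them into $L$ pairs
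with $\langle ix_j''y_k''\rangle=\nu_j\delta_{jk}$. By Wick's theorem,
$\rho_{\mathrm A}$ is then a product of $L$ two-level states with the
eigenvalues $(1\pm\nu_j)/2$.

\end{document}
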